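\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}\def\C{{\bf C}}\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\F{{\bf F}}
\def\cA{{\cal A}}\def\cB{{\cal B}}\def\T{{\cal T}_s}\def\SH{{\cal SH}}
\def\supp{\operatorname{supp}}
\def\hb{\hfill$\Box$\medskip}

\title{Multiplicity of symmetric closed characteristics on compact convex symmetric hypersurfaces in ${\bf R}^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Let $\Sigma=-\Sigma$ be a compact convex hypersurface in $\R^{2n}$. It is an open question whether $\Sigma$ must carry $n$ closed characteristics which are themselves symmetric. In general only two were known. We find three for every $n\ge3$, which answers the question in $\R^6$. If the symmetric closed characteristics are non-degenerate, we answer it for all $n\le7$ and obtain the lower bound $[n/2]+2$ for $n\ge8$. Nothing is assumed about the non-symmetric closed characteristics. The proofs compare the rotation numbers of the minimizer of the antiperiodic dual action with the periods of the other orbits, first through Morse indices and then through equivariant Euler classes.}
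\end{abstract}

\section{Introduction and main results}

For $n\ge2$, let $\SH(2n)$ be the set of compact $C^2$ hypersurfaces $\Sigma\subset\R^{2n}$ which have positive Gauss curvature, bound a convex body and satisfy $\Sigma=-\Sigma$. Write $\Sigma=H^{-1}(1)$ with $H$ homogeneous of degree two, and let $J$ be the standard symplectic matrix. A {\it closed characteristic} is a periodic solution of
\begin{equation}
\dot x(s)=JH'(x(s)),\qquad H(x(s))=1,
\end{equation}
taken up to time shifts. It is {\it symmetric} if $x(\R)=-x(\R)$. In this case $x(s+a)=-x(s)$, where $2a$ is the minimal period. We denote by $\T(\Sigma)$ the set of symmetric closed characteristics. They correspond to the non-contractible prime closed Reeb orbits on $\Sigma/\{\pm I\}\cong\R P^{2n-1}$.

For $x\in\T(\Sigma)$, let $\gamma_x$ be the fundamental solution of $\dot z=JH''(x(s))z$, and put $\Gamma_x=-\gamma_x(a)$. This matrix fixes $x(0)$ and $\dot x(0)$. We call $x$ {\it non-degenerate} if $\dim\ker(\Gamma_x^k-I)=2$ for every odd $k$. This holds in particular if all iterates of $x$ are non-degenerate in the usual sense.

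The existence of a closed characteristic is due to Rabinowitz \cite{Rab} and Weinstein \cite{Wei}. Liu, Long and Zhu \cite{LLZ} found $n$ of them on every $\Sigma\in\SH(2n)$, and \c Cineli, Ginzburg and G\"urel \cite{CGG} proved the same bound for smooth dynamically convex hypersurfaces without symmetry. These orbits need not be symmetric, and it is not known whether
\begin{equation}\label{Q}
{}^\#\T(\Sigma)\ge n\qquad\text{for every }\Sigma\in\SH(2n).
\end{equation}
This is the convex, antipodal case of the question of Abreu, Liu and Macarini \cite{ALM}. Ellipsoids show that the bound would be sharp. Girardi \cite{Gir} proved it in 1984 under a pinching condition. Without pinching, Wang \cite{Wan} obtained ${}^\#\T(\Sigma)\ge2$. His result was extended to cyclic symmetries and to dynamically convex hypersurfaces in \cite{Zha,LiZ,ALM}, always with the bound two. By \cite{CGG}, (\ref{Q}) holds for smooth non-degenerate $\Sigma$ with finitely many closed characteristics altogether. However, finitely many symmetric orbits can coexist with infinitely many others, as on an ellipsoid in $\R^4$ with frequency ratio $1:2$.

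Our first result has no additional hypothesis.

\medskip
{\bf Theorem 1.1.} {\it If $n\ge3$, then ${}^\#\T(\Sigma)\ge3$ for every $\Sigma\in\SH(2n)$. In particular, (\ref{Q}) holds in $\R^6$.}
\medskip

Non-degeneracy of a single orbit gives a bound which grows with $n$.

\medskip
{\bf Theorem 1.2.} {\it If a symmetric closed characteristic of least period on $\Sigma\in\SH(2n)$ is non-degenerate, then ${}^\#\T(\Sigma)\ge\frac n3+1$.}

\medskip
{\bf Theorem 1.3.} {\it Assume that all symmetric closed characteristics on $\Sigma\in\SH(2n)$ are non-degenerate. Then ${}^\#\T(\Sigma)\ge n$ if $n\le7$, and ${}^\#\T(\Sigma)\ge[\frac n2]+2$ if $n\ge8$.}
\medskip

We do not prove (\ref{Q}) in full. It remains open for $n\ge4$, and for $n\ge8$ in the non-degenerate case. Remark 5.3 shows where our method stops.

We start from the idea which Liu, Wang and Zhang \cite{LWZ} used to find elliptic orbits, and which for $P=-I$ goes back to \cite{DDE}. The minimizer of the dual action with boundary condition $x(a)=Px(0)$ has index zero, and convexity then forces its multipliers onto the unit circle. We use the resulting $n-1$ rotation numbers to count the other orbits. To this end we show that the sublevel sets are homology spheres when $\T(\Sigma)$ is finite. This step adapts the scheme of \cite{CGG}, which combines Smith's inequality, a bound on the lifetime of homology classes and index recurrence (cf.\ \cite{LoZ}).

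Only odd iterates are available, so Morse indices determine the rotation numbers only up to duplication relations. We obtain further constraints from Euler classes modulo primes, as in the theory of homotopy representations \cite{tDP}. The arithmetic is related to Kubert's distribution relations \cite{Kub} and to the work of Koblitz and Ogus \cite{KO} on products of Gamma values.

Section 2 collects the index theory, and Section 3 studies the sublevel sets. In Section 4 we derive an identity and a congruence for the shortest orbit. Section 5 contains the proofs of Theorems 1.1--1.3.

\section{Ekeland index theory with antiperiodic boundary condition}

Let $x\in\T(\Sigma)$ have period $2a$. The matrix $A(s)=H''(x(s))$ is positive definite and $a$-periodic. Put $\Lambda=-J\frac d{ds}$. For an integer $m\ge1$, consider the form
\begin{equation}\label{form}
\int_0^{ma}\big[(A(s)^{-1}v,v)-(\Lambda^{-1}v,v)\big]\,ds
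\end{equation}
on the locally square integrable functions with $v(s+ma)=-v(s)$. Denote its index and nullity by $i(x,m)$ and $\nu(x,m)$. This is the Ekeland $P$-index of \cite{LWZ} for $P=-I$. By Propositions 2.4 and 2.5 there, $\nu(x,m)=\dim\ker(\gamma_x(ma)+I)$ and
\begin{equation}\label{mono}
i(x,m)+\nu(x,m)\le i(x,m')\qquad\text{for }m<m'.
\end{equation}

For $\varphi\in\R/\Z$ with $\varphi\ne\frac12$, take the Hermitian form (\ref{form}) with $m=1$ on the complex functions with $v(s+a)=-e^{2\pi i\varphi}v(s)$. Let $I_x(\varphi)$ be its index. Its nullity is $\nu_x(\varphi)=\dim_\C\ker(\Gamma_x-e^{2\pi i\varphi})$.

\medskip
{\bf Lemma 2.1.} (cf.\ Section I.5 of \cite{Eke}) {\it The function $I_x$ is an even step function with the following properties.

(i) $I_x(\varphi)\le I_x(\varphi')\le I_x(\varphi)+\nu_x(\varphi)$ for $\varphi'$ near $\varphi$.

(ii) $I_x(\varphi)\ge n$ for $\varphi$ near $\frac12$.

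(iii) $i(x,m)$ is the sum of the $I_x(\varphi)$ over all $\varphi$ with $m\varphi\equiv\frac{m-1}2$ mod $1$.}

{\bf Proof.} Complex conjugation shows that $I_x$ is even. The forms are compact perturbations of a positive definite form and depend continuously on $\varphi$, which gives (i). For (ii), let $\varphi=\frac12+\epsilon$ with $\epsilon>0$, and take $v=e^{2\pi i\epsilon s/a}v_0$ with $-iJv_0=v_0$. These functions form an $n$-dimensional space on which $\Lambda^{-1}=a/(2\pi\epsilon)$, so the form is negative there for small $\epsilon$. For (iii), decompose into eigenspaces of the shift by $a$.\hb

Put $\hat i(x)=\int_0^1I_x>0$. By (iii), $i(x,m)-m\hat i(x)$ is bounded. We call $\alpha\in(0,\frac12)$ an {\it angle} of $x$ if $\nu_x(\alpha)>0$.

{\it From now on we assume that $\T(\Sigma)=\{x_1,\dots,x_r\}$ is finite}, with half periods $a_1\le\dots\le a_r$. Fix an odd integer $M$ divisible by the order of every eigenvalue of a $\Gamma_{x_j}$ which is a root of unity of odd order. For odd $k$, the nullity $\nu(x_j,k)$ depends only on $\gcd(k,M)$.

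For small $\delta>0$, we call $T$ a {\it $\delta$-recurrence time} if there are multiples $K_j$ of $2M$ such that $|K_ja_j-T|<\delta$ and $K_j\alpha$ is within $\delta$ of an integer for every angle $\alpha$ of $x_j$. By recurrence of linear flows on tori, every sufficiently long interval contains such a time. We may also require that $K_1$ be divisible by a given integer, and that $K_1y/2$ be within $\delta$ of an integer for all $y$ in a given finite set.

\medskip
{\bf Lemma 2.2.} {\it Given $C>0$, let $T$ be a $\delta$-recurrence time with $\delta$ small and $T$ large. Put $d_j=i(x_j,K_j)$. Then $d_j$ is even, and $|d_j-d_l|\le C$ implies $d_j=d_l$. For odd $k$,
$$i(x_j,k)+\nu(x_j,k)\le d_j\ \text{ if }ka_j<T,\qquad i(x_j,k)\ge d_j\ \text{ if }ka_j>T.$$}

{\bf Proof.} The points in Lemma 2.1(iii) for $m=K_j$ are the odd multiples of $1/(2K_j)$. They occur in pairs $\pm\varphi$, so $d_j$ is even. Between two consecutive elements $\alpha<\alpha'$ of the set formed by $0$, $\frac12$ and the angles there are $K_j(\alpha'-\alpha)+O(\delta)$ of these points. Hence $d_j=T\hat i(x_j)/a_j+O(\delta)$. So $d_j=d_l$ if the ratios $\hat i/a$ of the two orbits agree, and otherwise $|d_j-d_l|$ tends to infinity with $T$. The inequalities follow from (\ref{mono}).\hb

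\section{Sublevel sets of the dual action}

Let $E$ be the Hilbert space of locally square integrable $w:\R\to\R^{2n}$ with $w(s+1)=-w(s)$. We write $w=\sum_{l\ {\rm odd}}e^{\pi lsJ}w_l$. With $H^*$ the Legendre transform of $H$, put $G(w)=\int_0^1H^*(w)\,ds$ and
\begin{equation}\label{QQ}
Q(w)=\frac12\int_0^1(\Lambda^{-1}w,w)\,ds=\sum_l\frac{|w_l|^2}{2\pi l}=\frac12\iint_{0<s'<s<1}(Jw(s'),w(s))\,ds'ds.
\end{equation}
Define $R=G/Q$ on $\{Q>0\}$, and $X_t=\{R<t\}$. The circle $S^1=\R/\Z$ acts by $w\mapsto w(\cdot+2\theta)$, and all isotropy groups outside the origin have odd order. For odd $k$, the map $w\mapsto w(k\,\cdot)$ multiplies $R$ by $k$. It identifies $X_{t/k}$ with the fixed set of $\Z_k$ in $X_t$.

A point $w$ is critical with value $t$ exactly when $z=H^{*\prime}(w)$ solves $\dot z=tJH'(z)$, $z(1)=-z(0)$. Up to positive scalars, the critical points therefore form circles $x_j^k$, with $k$ odd. The circle $x_j^k$ has level $ka_j$ and isotropy group $\Z_k$. The second variation of $G-tQ$ there is a rescaling of (\ref{form}) with $m=k$.

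We use the finite dimensional reduction of Ekeland and Hofer \cite{EkH}. Let $E_L$ be spanned by the modes $0<l\le L$, and for $\xi\in E_L$ let $R_L(\xi)$ be the infimum of $R$ on $\xi+E_L^\perp$.

\medskip
{\bf Lemma 3.1.} {\it Given $t_0$, let $L$ be large. For $t<t_0$, the projection $X_t\to\{R_L<t\}$ is an equivariant homotopy equivalence, and $\{R_L\le t\}$ meets the unit sphere in a compact set. Below $t_0$, the function $R_L$ is $C^1$ and its critical points are the projections of those of $R$. It is $C^2$ near $x_j^k$, with index $i(x_j,k)$ and nullity $\nu(x_j,k)$.}

{\bf Proof.} For large $L$, the functional $G-tQ$ is uniformly convex along $E_L^\perp$. So it has a unique minimizer $w_t(\xi)$ on each fibre, and this minimizer is continuous and equivariant. The fibres of $X_t$ are convex and retract onto it. The minimal value $f(t,\xi)$ is $C^1$, and $\partial_tf=-Q(w_t(\xi))<0$ where $f\le0$ and $\xi\neq0$. Thus $R_L$ is the $C^1$ function defined by $f(R_L(\xi),\xi)=0$.

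The minimizer is characterized by $H^{*\prime}(w)-t\Lambda^{-1}w\in E_L$. Near a critical point, which is a continuous function without zeros, this equation is $C^1$ in the supremum norm. Its linearization along $E_L^\perp$ is invertible in $L^2$ by convexity, and then in $C^0$ because $\Lambda^{-1}$ is smoothing. So $w_t(\xi)$ is $C^1$ and $f$ is $C^2$ there. Minimizing over a positive definite subspace preserves index and nullity.\hb

At a point of $x_j^k$, take the slice in $E_L$ orthogonal to the radial direction and to the circle. Let $(W,W^-)$ be a $\Z_k$-invariant Gromoll--Meyer pair for $R_L$ in this slice, and put
$$C_*(x_j^k)=H_*(W,W^-),\qquad O_*(x_j^k)=H_*\big(S^1\times_{\Z_k}(W,W^-)\big).$$
These groups do not depend on $L$, and $O_*$ has Euler characteristic zero. We write $c+$ for a number slightly larger than $c$. Then $H_*(X_{c+},X_c)$ is the direct sum of the groups $O_*$ at level $c$. With coefficients in $\Q$ or in the localization $\Z_{(2)}$ we have $O_*=H_*(S^1)\otimes C_*^{\Z_k}$, and the corresponding summand of $H^{S^1}_*(X_{c+},X_c)$ is $C_*^{\Z_k}$. We call $x_j^k$ {\it visible} if $O_*(x_j^k;\Q)\ne0$.

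\medskip
{\bf Lemma 3.2.} (cf.\ \cite{GrM,Cha}) {\it Let $x=x_j$, $i=i(x,k)$ and $\nu=\nu(x,k)$.

(i) $C_*(x^k;\Z)$ is finitely generated and vanishes outside $[i,i+\nu-2]$. It is torsion free in degrees $i+\nu-2$ and $i+\nu-3$.

(ii) Let $k'\mid k$ and $\nu(x,k')=\nu$. Let $V$ be the part of the negative space at $x^k$ orthogonal to the fixed space of $\Z_{k/k'}$. Then the slice pair of $x^k$ is equivariantly the product of that of $x^{k'}$ with the pair (disc, sphere) of $V$. So $C_*$ and $O_*$ are shifted by the even number $\dim V=i-i(x,k')$.

(iii) If $p$ is an odd prime and $O_*(x^k;\F_p)\ne0$, then $O_*(x^{kp};\F_p)\ne0$.}

{\bf Proof.} The equivariant splitting lemma reduces $C_*$ to a function on the kernel in the slice, which has dimension $\nu-2$. By duality, its two top homology groups are the local cohomology groups in degrees $0$ and $1$ of the negative of this function. These are torsion free. This gives (i). In (ii), the fixed space of $\Z_{k/k'}$ is the slice of $x^{k'}$ and contains the kernel, so the splitting lemma applies again. As $k$ is odd, $V$ is a complex representation. Part (iii) is Smith's inequality: the total $\F_p$-Betti number of a pair is at least that of its $\Z_p$-fixed pair (\cite{tD}, Chapter III).\hb

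{\bf Lemma 3.3.} {\it There is $C_0$ such that $X_t\hookrightarrow X_{t+C_0}$ is null-homotopic for all $t>0$.}

{\bf Proof.} For $0<\lambda\le1$, let $w_\lambda$ equal $w(s/\lambda)$ on $(0,\lambda)$ and $0$ on $(\lambda,1)$. By (\ref{QQ}), $R(w_\lambda)=R(w)/\lambda$. So the inclusion is homotopic to $w\mapsto w_\lambda$ with $\lambda=t/(t+C_0)$. Let $v$ vanish on $(0,\lambda)$ and equal $e^{2\pi sJ/(1-\lambda)}v_0$ on $(\lambda,1)$, where $|v_0|=1$. Then $Q(v)=(1-\lambda)^2/4\pi$ and $G(v)\le(1-\lambda)\max_{|z|=1}H^*(z)$. Hence $v\in X_{t+C_0}$ if $C_0>4\pi\max_{|z|=1}H^*(z)$. Since $\int_0^1v=0$, both $G$ and $Q$ are additive on multiples of $w_\lambda$ and $v$. So the segment from $w_\lambda$ to $v$ lies in $X_{t+C_0}$.\hb

Put $\Z'=\Z[\frac12]$, and let $u$ be the standard generator of $H^2(BS^1)$. We regard the empty set as a sphere of dimension $-1$.

\medskip
{\bf Proposition 3.4.} {\it (i) If $T$ is a $\delta$-recurrence time with $\delta$ small and $T$ large, then $X_T$ is an integral homology sphere of dimension $d_j-1$ for some $j$.

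(ii) Every $X_t$ is a $\Z'$-homology sphere, of odd dimension $D(t)-1$.

(iii) Each level contains at most one visible circle, and $D(t)$ is twice the number of visible circles below $t$.}

{\bf Proof.} Every $X_t$ has finitely generated homology and reduced Euler characteristic $-1$.

(i) Suppose that $\tilde H_e(X_T)\ne0$ over some field. By Lemma 3.3, both $H_e(X_T,X_{T-C_0})$ and $H_{e+1}(X_{T+C_0},X_T)$ are non-zero. By Lemmas 2.2 and 3.2(i), there are $j,l$ with
$$d_j-C_1\le e\le d_j-1,\qquad d_l\le e+1\le d_l+C_1,$$
where $C_1$ is independent of $T$. Hence $d_j=d_l=e+1$, and $e$ is odd. The Euler characteristic now shows that $\tilde H_*(X_T)$ is one-dimensional over every field.

(ii) We may assume that $t$ lies in an open interval without critical values. Let $p$ be an odd prime. For large $m$, the image of this interval under multiplication by $p^m$ contains a time $T$ as in (i). Applying Smith's inequality $m$ times gives $\dim\tilde H_*(X_t;\F_p)\le1$. The Euler characteristic forces equality and an odd degree. As $p$ is arbitrary, (ii) follows.

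(iii) The space $H^*_{S^1}(X_t;\Q)$ is finite dimensional, so it equals $\Q[u]/(u^{D(t)/2})$ by the Gysin sequence. Hence $\dim H^*_{S^1}(X_{c+},X_c;\Q)=(D(c+)-D(c))/2$. The dimension of $H_*(X_{c+},X_c;\Q)$ is twice this number, and it is at most $2$ by (ii).\hb

By Lemma 3.2(ii), the visibility of $x_j^k$ depends only on $\gcd(k,M)$. So there are integers $c_{j,d}$, indexed by $d\mid M$, such that $\sum_{d\mid k}c_{j,d}$ is $1$ if $x_j^k$ is visible and $0$ otherwise. In particular, $c_{j,1}$ and $\sum_dc_{j,d}$ lie in $\{0,1\}$. The sum $\sum_dc_{j,d}/d$ is the proportion of visible iterates among the odd ones, so it lies in $[0,1]$.

For $y>0$, let $N(y)$ be the number of odd integers in $(0,y)$ and $F(y)$ their product. For an odd prime $p$, let $F_p(y)$ be the product of those which are prime to $p$. Then
\begin{equation}\label{D}
D(t)=2\sum_{j,d}c_{j,d}N\Big(\frac t{da_j}\Big).
\end{equation}
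We define
$$\Phi(t)=\prod_{j,d}F\Big(\frac t{da_j}\Big)^{c_{j,d}},\qquad\Phi_p(t)=\prod_{j,d}F_p\Big(\frac t{da_j}\Big)^{c_{j,d}}.$$

{\bf Proposition 3.5.} {\it The free $\Z'[u]$-module $H^*_{S^1}(E,X_t;\Z')$ has a unique generator $U_t$ whose image in $H^*_{S^1}(E)$ is $\Phi(t)u^{D(t)/2}$. Its restriction to the fixed pair of $\Z_p$ is
$$\Phi_p(t)\,u^{(D(t)-D(t/p))/2}\,U'_{t/p},$$
where $U'_{t/p}$ is the pull-back of $U_{t/p}$ under the $p$-fold covering of $S^1$.}

{\bf Proof.} Choose generators $U_t$, with images ${\bf e}(t)u^{D(t)/2}$. They are unique up to factors $\pm2^m$. The restriction of $U_t$ to the fixed pair is $\rho\,u^{(D(t)-D(t/p))/2}U'_{t/p}$ for some $\rho\in\Z'$. By the localization theorem for $\Z_p$ (\cite{tD}, Chapter III), $\rho$ is prime to $p$. The covering pulls $u$ back to $pu$, so
$${\bf e}(t)=\rho\,p^{D(t/p)/2}\,{\bf e}(t/p).$$
By (\ref{D}) we also have $\Phi(t)=\Phi_p(t)\,p^{D(t/p)/2}\,\Phi(t/p)$. For small $t$ the set $X_t$ is empty, so ${\bf e}(t)$ is a unit and $\Phi(t)=1$. By induction, ${\bf e}(t)$ and $\Phi(t)$ have the same valuation at every odd prime. We may therefore normalize ${\bf e}(t)=\Phi(t)$, and then $\rho=\Phi_p(t)$.\hb

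\section{The shortest symmetric closed characteristic}

In this section $x=x_1$, and we write $i(k)$ and $I$ for $i(x,k)$ and $I_x$. By Lemma 3.1, $R$ attains its minimum $a_1$. An isolated minimum has index zero and $C_*=\Z$ in degree zero, so it is visible. Thus $I(0)=i(1)=0$, and $a_j>a_1$ for $j>1$ by Proposition 3.4(iii). By Lemma 3.2(ii),
\begin{equation}\label{cop}
x^k\text{ is visible and }D(ka_1)=i(k)\qquad\text{if }\gcd(k,M)=1.
\end{equation}

The next lemma is the ellipticity argument of \cite{DDE,LWZ} in the form that we need.

\medskip
{\bf Lemma 4.1.} {\it There is a multiset $\cA$ of $n-1$ numbers in $(0,1)$ such that the eigenvalues of $\Gamma_x$ are $1$, $1$ and $-e^{\pm\pi i\theta}$, $\theta\in\cA$, and
\begin{equation}\label{I}
I(\varphi)=1+{}^\#\{\theta\in\cA\mid\theta>1-2\varphi\}\qquad\text{for }0<\varphi<\tfrac12.
\end{equation}
Consequently $i(k)=k-1+2\sum_{\theta\in\cA}N(k\theta)$ for all odd $k$.}

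{\bf Proof.} Let $\Delta_\alpha$ be the jump of $I$ at the angle $\alpha$. For odd $k$ prime to $M$, Lemma 2.1(iii) gives
$$i(k)=(k-1)I(0+)+2\sum_\alpha\Delta_\alpha N(k(1-2\alpha)).$$
Take a $\delta$-recurrence time with $\delta$ small, and put $K=K_1$. The terms of the last sum are the same for $k=K-1$ and $k=K+1$. So $i(K+1)-i(K-1)=2I(0+)$. Since $a_j>a_1$ for $j>1$, the only critical circle with level in $[(K-1)a_1,(K+1)a_1)$ is $x^{K-1}$. Hence $I(0+)=1$ by (\ref{cop}). Now Lemma 2.1(i) and (ii) give
$$n-1\le\sum_\alpha\Delta_\alpha\le\sum_\alpha\nu_x(\alpha)\le n-1.$$
So $\Delta_\alpha=\nu_x(\alpha)$, and $I$ is left continuous at each $\alpha$ by Lemma 2.1(i). Let $\cA$ consist of the numbers $1-2\alpha$, with multiplicities $\nu_x(\alpha)$.\hb

We call a number {\it odd-rational} if it is a quotient of odd integers. The orbit $x$ is degenerate exactly when $\cA$ contains such a number. We shall need the following condition:
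\begin{center}
(V)\quad for every odd $k$, $O_*(x^k;\F)\ne0$ for some field $\F$ with ${\rm char}\,\F\ne2$.
\end{center}

{\bf Lemma 4.2.} {\it Condition (V) holds if $x$ is non-degenerate, and also if $r\le2$.}

{\bf Proof.} Let $m$ be the number of odd-rational elements of $\cA$. If $m=0$, then (V) follows from Lemma 3.2(ii). Let $m\ge1$ and $r\le2$. By Lemma 4.1, $i(M+2)-i(M-2)\ge4+2m$. By (\ref{cop}), the interval $[(M-2)a_1,(M+2)a_1)$ therefore contains at least $2+m$ visible levels. At most two of them belong to $x_2$. So either $m=1$, or $m=2$ and $x^M$ is visible.

Let $k$ be odd. If no denominator of these $m$ numbers divides $k$, then $x^k$ is visible. If exactly one divides $k$, choose a prime factor $p$ of it, and write $k=p^bk'$ with $p\nmid k'$. Then $x^{k'}$ is visible, and $O_*(x^k;\F_p)\ne0$ by Lemma 3.2(iii). If two divide $k$, then $\nu(x,k)=\nu(x,kM)=\nu(x,M)$, and $x^k$ is visible by Lemma 3.2(ii).\hb

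Let ${\cal Z}$ be the group of finitely supported functions $(0,1)\to\Z$, with basis $[\theta]$. Let $((y))=y-\lfloor y\rfloor-\frac12$ for $y\notin\Z$, and $((y))=0$ for $y\in\Z$. For $f\in{\cal Z}$ and odd $k$, put
$$\bar f=\sum_\theta f(\theta)\theta,\qquad\sigma_k(f)=\sum_\theta f(\theta)\Big(\!\Big(\frac{k(1+\theta)}2\Big)\!\Big).$$
Then
\begin{equation}\label{N}
N(k\theta)=\frac{k\theta}2-\sigma_k([\theta])-\begin{cases}\frac12&\text{if $k\theta$ is an odd integer,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Fix $f$ and $k$. Let $K\to\infty$ through multiples of twice the denominators of the rational points of $\supp f$, in such a way that $K\theta/2\to0$ mod $1$ on $\supp f$. The function $((\cdot))$ is odd, and continuous off the integers, so
\begin{equation}\label{odd}
\sigma_{K-k}(f)\to-\sigma_k(f),\qquad\sigma_{k(K-1)}(f)\to-\sigma_k(f).
\end{equation}

We regard $\cA$ as an element of ${\cal Z}$ and define
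$$\cB=\sum_{(j,d)\ne(1,1)}c_{j,d}\Big[\frac{a_1}{da_j}\Big],\qquad\mu=\cA-\cB.$$

{\bf Proposition 4.3.} {\it If (V) holds, then $\bar\mu=0$ and $\sigma_k(\mu)=0$ for all odd $k>0$.}

{\bf Proof.} Let $c=ka_1$, $D=D(c)$, and take $\F$ as in (V). By Proposition 3.4, $H_*(X_{c+},X_c;\F)$ has dimension two and lies in degrees $D,D+1$ or $D-1,D$. It must coincide with $O_*(x^k;\F)$. So $D$ is the only even degree in which $O_*(x^k;\F)$ is non-zero. By Lemma 3.2(ii), the number
$$i(k)-D(ka_1)=2\sum_\theta\mu(\theta)N(k\theta)$$
then depends only on $\gcd(k,M)$. By (\ref{N}), this implies that $\bar\mu=0$ and that $\sigma_k(\mu)$ depends only on $\gcd(k,M')$, for some fixed $M'$. Taking $K$ divisible by $M'$ in (\ref{odd}) gives $\sigma_k(\mu)=-\sigma_k(\mu)$.\hb

We now turn to Euler classes. Let $x^k$ be visible, $c=ka_1$ and $D=D(c)$. The slice pair maps into $(E,X_c)$, so $U_c$ defines a homomorphism $C_D(x^k;\Z)\to\Z'$.

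\medskip
{\bf Lemma 4.4.} {\it The image of this homomorphism is $2^{\beta(k)}\Z$ for some integer $\beta(k)$. Moreover:

(i) $\beta$ is bounded, and $\beta\equiv0$ if all the $x_j$ are non-degenerate;

(ii) $\beta(1)=0$, and $\beta(K_1-1)=0$ for every $\delta$-recurrence time $T$ with $\delta$ small and $T$ large.}

{\bf Proof.} Over $\Z'$, Proposition 3.4 shows that $O_{D-1}(x^k)=0$ and that $O_D(x^k)\to H_D(E,X_c)$ is an isomorphism. Let $\tau$ generate $\Z_k$. By the Wang sequence, $1-\tau$ is surjective on $C_{D-1}$. It is then injective, since $C_{D-1}$ is finitely generated. So $C_D\to O_D$ is surjective over $\Z'$, and the first assertion follows.

(i) Use coefficients in $\Z_{(2)}$. The group $H^{S^1}_D(E,X_c)$ has rank one, and it occurs in the exact sequences
$$H_D^{S^1}(E)\to H^{S^1}_D(E,X_c)\to H^{S^1}_{D-1}(X_c)=:G_1,$$
$$H_D^{S^1}(X_{c+},X_c)\to H^{S^1}_D(E,X_c)\to H^{S^1}_D(E,X_{c+})=:G_2.$$
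On the images of the two left-hand groups, $U_c$ takes the sets of values $\Phi(c)\Z_{(2)}=\Z_{(2)}$ and $2^{\beta(k)}\Z_{(2)}$. Hence
\begin{equation}\label{beta}
|G_1|^{-1}\le2^{\beta(k)}\le|G_2|.
\end{equation}
By Lemma 3.3, $\bigcup_tX_t$ is acyclic. So $G_1$ is built from subquotients of the groups $C_{D-1}^{\Z_l}(x_j^l)$ at levels below $c$, and $G_2$ from subquotients of the groups $C_D^{\Z_l}(x_j^l)$ at levels above $c$. These groups are finite, because the successive visible circles contribute rationally in the degrees $0,2,4,\dots$. By Lemma 3.2(ii) they belong to a finite list. Only boundedly many of them are non-zero, since $\hat i(x_j)>0$. So $\beta$ is bounded. In the non-degenerate case they are also torsion free, so they vanish.

(ii) Suppose that $X_c$ and $X_{c+}$ are both $\Z_{(2)}$-homology spheres. Then $G_2=0$, because the homology of $(E,X_{c+})$ starts in degree $D+2$. By the Gysin sequence, $G_1\cong H^{S^1}_{D-1+2m}(X_c)$ for all $m\ge0$, and these groups vanish for large $m$. So $\beta(k)=0$ by (\ref{beta}). This applies to $k=1$.

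Now let $k=K_1-1$. Then $x^k$ is the only critical circle with level in $[c,T]$, and $O_*(x^k;\Z)$ is $\Z$ in degrees $D$ and $D+1$. By Proposition 3.4(i) and Lemma 2.2, $X_{c+}$ is an integral homology sphere and $D+2=d_1$. The exact sequence of $(X_{c+},X_c)$ shows that $X_c$ has the homology of a sphere, except for a possible finite group $H_D(X_c)$.

By Lemma 3.3, this group embeds in $H_D(X_c,X_{c-C_0})$. Over $\Z_{(2)}$, the latter is built from the invariant parts of $C_D$ and $C_{D-1}$ of the circles $x_j^l$ with levels in $[c-C_0,c)$. These parts vanish rationally. If one of them is non-zero, then $d_j=d_1$ by Lemma 2.2, and so $i(x_j,l)+\nu(x_j,l)-2\le D$. But then it is torsion free by Lemma 3.2(i), a contradiction. Hence $H_D(X_c;\Z_{(2)})=0$, and the previous argument applies.\hb

{\bf Proposition 4.5.} {\it Let $x^{k_0}$ be visible, let $q\nmid M$ be an odd prime, and put $k=k_0q$. Then $x^k$ is visible and
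\begin{equation}\label{cong}
\prod_\theta F_q(k\theta)^{\mu(\theta)}\equiv\pm2^{\beta(k_0)-\beta(k)}\pmod q.
\end{equation}}

{\bf Proof.} Put $c=ka_1$. Lemma 3.2(ii) applies with $k'=k_0$. So $x^k$ is visible, and $\dim V=D(c)-D(c/q)$.

The generator of $\Z_q$ acts on the summand $\varphi=m/k$ of Lemma 2.1(iii) by $e^{4\pi im/q}$. For $0<m<k/2$, the odd number $l=k-2m$ is congruent to $-2m$ modulo $q$. By (\ref{I}), $I(m/k)=1+{}^\#\{\theta\in\cA\mid l<k\theta\}$. So the Euler class of $V$ in $H^*(B\Z_q;\F_q)$ is $\pm e_Vu^{\dim V/2}$, where
$$e_V=F_q(k)\prod_{\theta\in\cA}F_q(k\theta).$$
On the other hand, $\Phi_q(c)=F_q(k)\prod_\theta F_q(k\theta)^{\cB(\theta)}$.

Choose $z\in C_{D(c/q)}(x^{k_0};\Z)$ generating the free part of the coinvariants, which has rank one. Then
$$\langle U_{c/q},z\rangle=\pm2^{\beta(k_0)},\qquad\langle U_c,[V]\times z\rangle=\pm2^{\beta(k)}.$$
We restrict $U_c$ to the slice pair of $x^{k_0}$, in $\Z_q$-equivariant cohomology modulo $q$, and evaluate the coefficient of $u^{\dim V/2}$ on $z$. This can be done in two ways. On the slice pair of $x^k$, the class $U_c$ is the product of the Thom class of $V$ and a class on the fixed slice, which gives $\pm e_V2^{\beta(k)}$. Restricting first to the fixed pair of $(E,X_c)$ gives $\pm\Phi_q(c)2^{\beta(k_0)}$, by Proposition 3.5. The two results agree, which is (\ref{cong}).\hb

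\section{Proof of the main results}

For $y\in(0,1)$ put $y^\pm=(1\pm y)/2$, and define $S:{\cal Z}\to{\cal Z}$ by
$$S[y]=[y^+]-[y^-]-[y].$$
Note that $\sum Sf=-\sum f$, where $\sum f$ is the sum of the values of $f$. For $\theta\in(0,1)$ put $\theta^{(j)}=1-2^j(1-\theta)$, and let $m(\theta)$ be the least $m\ge0$ with $\theta^{(m)}\le\frac12$.

\medskip
{\bf Lemma 5.1.} {\it If $f\in{\cal Z}$ and $\sigma_k(f)=0$ for all odd $k>0$, then $f=Sf'$ with
$$f'=\sum_\theta f(\theta)\sum_{j=1}^{m(\theta)}[\theta^{(j)}].$$}

{\bf Proof.} The identity $((\xi+\frac12))+((\xi))=((2\xi))$, with $\xi=k(1+y)/4$, shows that $\sigma_k(S[y])=0$. Also $S[\theta^{(j)}]=[\theta^{(j-1)}]-[1-\theta^{(j-1)}]-[\theta^{(j)}]$, so $f-Sf'$ is supported in $(0,\frac12]$. It therefore suffices to prove that $f=0$ when $\supp f\subset(0,\frac12]$.

Let $\lambda$ be the odd function on $\R/\Z$ which equals $\pm f(\theta)$ at $\pm(1+\theta)/2$ and is zero elsewhere. It vanishes on $(-\frac14,\frac14)$. The function $\Psi(k)=\sum_\xi\lambda(\xi)((k\xi))$ vanishes for odd $k$. Davenport \cite{Dav} proved that
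$$\sum_{l\ge1}\frac{{\rm mob}(l)}l((l\xi))=-\frac1\pi\sin2\pi\xi$$
uniformly in $\xi\in\R$, where ${\rm mob}$ is the M\"obius function. Put $s_L(k)=\sum_{l\le L}{\rm mob}(l)\Psi(lk)/l$. The part of this sum with odd $l$ equals $\sum_{b\ge0}2^{-b}s_{L/2^b}(2^bk)$, and it is zero for odd $k$. Letting $L\to\infty$, we obtain by dominated convergence
$$\sum_{b\ge0}2^{-b}\sum_\xi\lambda(\xi)\sin(2\pi2^bk\xi)=0\qquad\text{for odd }k.$$
Thus the odd summable function $\tilde\lambda(\xi)=\sum_{b\ge0}2^{-b}\sum_{2^b\eta=\xi}\lambda(\eta)$ has vanishing Fourier coefficients at all odd $k$. So it has period $\frac12$, and its definition gives $\tilde\lambda(\xi)=\lambda(\xi)+\tilde\lambda(\xi/2)$. For $0<|\xi|<\frac14$ we get $\tilde\lambda(\xi)=\tilde\lambda(\xi/2)=\tilde\lambda(\xi/4)=\cdots$, and this value is zero by summability. Oddness and periodicity then give $\tilde\lambda=0$ everywhere. Hence $\lambda=0$.\hb

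Assume (V). By Proposition 4.3 and Lemma 5.1, we have $\mu=Sg$ with $g=\mu'$.

\medskip
{\bf Lemma 5.2.} {\it We have $\bar g=0$. If all the $x_j$ are non-degenerate, then $g=Sh$ for some $h\in{\cal Z}$.}

{\bf Proof.} Let $q$ be a prime which exceeds $M$ and twice the denominators of the rational points of $\supp g$. Let $k=k_0q$, where $x_1^{k_0}$ is visible. Fix $y\in\supp g$. In the next three formulas, products run over integers $m$ prime to $q$, and no such integer is an endpoint of the ranges involved. The substitutions $l=k-m$ and $l=2m-k$ give, modulo $q$,
$$F_q(ky^-)\equiv\pm\prod_{ky^+<m<k,\ m\ {\rm even}}m,\qquad F_q(ky)\equiv2^{N(ky)-N(k_0y)}\prod_{k/2<m<ky^+}m.$$
Multiply the numerator and the denominator of the following quotient by the even $m<ky^+$. We find
$$\frac{F_q(ky^+)}{F_q(ky^-)F_q(ky)}\equiv\pm2^{N(k_0y)-N(ky)}\frac{\prod_{0<m<k/2}m}{\prod_{0<m<k/2}2m}\equiv\pm2^{N(k_0y)-N(ky)},$$
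because the last products have $k_0(q-1)/2$ factors.

Let $o_q\ge\log_2(q-1)$ be the order of $2$ in $\F_q^*/\{\pm1\}$. Put $\omega(k)=\beta(k)+\sigma_k(g)$, which is a bounded function. By (\ref{cong}) and (\ref{N}),
\begin{equation}\label{ord}
k_0\,\frac{(q-1)\bar g}2-\big(\omega(k_0q)-\omega(k_0)\big)\in o_q\Z.
\end{equation}
Put $\xi=(q-1)\bar g/(2o_q)$, and let $\epsilon=2\sup|\omega|/o_q$. For all large $q$ we have $\epsilon<1/(6M)$. By (\ref{ord}), $k_0\xi$ is within $\epsilon$ of an integer for every positive $k_0\equiv1$ mod $2M$. So all multiples of $2M\xi$ are within $2\epsilon$ of integers, which forces $2M\xi\in\Z$. Taking $k_0=1$ then gives $\xi\in\Z$. Now (\ref{ord}) shows that $\omega(k_0q)=\omega(k_0)$ for all $q>q_0$, where $q_0$ does not depend on $k_0$. Therefore
\begin{equation}\label{inv}
\omega(k_0(K-1))=\omega(k_0)\qquad\text{whenever }q_0!\mid K.
\end{equation}

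Let $K=K_1$ run through a sequence of recurrence times with $\delta\to0$ and $T\to\infty$, chosen so that (\ref{odd}) holds for $g$ and $q_0!\mid K$. For $k_0=1$, Lemma 4.4(ii) and (\ref{inv}) give $\sigma_1(g)=-\sigma_1(g)$. Since $\sigma_1(g)=\bar g/2$, we get $\bar g=0$.

In the non-degenerate case every $x_1^{k_0}$ is visible and $\beta\equiv0$. The same argument then gives $\sigma_{k_0}(g)=0$ for all odd $k_0$, and Lemma 5.1 applies to $g$.\hb

{\bf Proof of Theorems 1.1 and 1.2.} We may assume that $\T(\Sigma)$ is finite, and that either $r\le2$ or $x_1$ is non-degenerate. Then (V) holds by Lemma 4.2. Put
$$\chi(\theta)=\sum_{j=1}^{m(\theta)}\theta^{(j)}=\sum_{j\ge1}\max\{0,1-2^j(1-\theta)\},\qquad\kappa(\theta)=m(\theta)-\chi(\theta).$$
Both functions vanish on $(0,\frac12]$, and $\chi$ is strictly increasing on $[\frac12,1)$. Also $\kappa(\theta)=\sum_{j=1}^{m(\theta)}2^j(1-\theta)\in[0,2)$. By Lemma 5.2,
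\begin{equation}\label{chi}
\sum_\theta\mu(\theta)\chi(\theta)=\bar g=0.
\end{equation}
We have $\sum\cA=n-1$ and $\sum\cB\le r-1$. Hence
\begin{equation}\label{count}
n-r\le\sum\mu=-\sum g=-\sum_\theta\mu(\theta)\kappa(\theta)\le\sum_\theta\cB(\theta)\kappa(\theta).
\end{equation}
The only terms of $\cB$ in $(\frac12,1)$ are of the form $c_{j,1}[a_1/a_j]$ with $j\ge2$. So (\ref{count}) excludes $r=1$, and for $r\ge2$ it gives $n-r<2(r-1)$. Thus $n\le3r-3$, which proves Theorem 1.2.

Suppose now that $r=2$ and $n\ge3$. By (\ref{count}), the part of $\cB$ in $(\frac12,1)$ is $[\theta_2]$, where $\theta_2=a_1/a_2$. Since $\sum_dc_{j,d}/d\le1$ for $j=1,2$, we have $\bar\cA=\bar\cB\le\theta_2<1$. As $\cA$ has at least two elements, all of them are smaller than $\theta_2$, and at most one exceeds $\frac12$. So $\sum_{\theta\in\cA}\chi(\theta)<\chi(\theta_2)$, which contradicts (\ref{chi}). This proves Theorem 1.1.\hb

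{\bf Proof of Theorem 1.3.} We may assume that $r<n$. All the circles $x_j^k$ are visible, so $\cB$ is the set $\{a_1/a_j\mid j\ge2\}$. By Proposition 3.4(iii), no quotient $a_j/a_l$ with $j\ne l$ is odd-rational. Thus $\cB$ has $r-1$ distinct points, and its rational points have distinct non-zero $2$-adic valuations. The multiset $\cA$ has no odd-rational point either. By Lemma 5.2,
$$\mu=\cA-\cB=S^2h,\qquad\mu\ge-1,\qquad\sum h=n-r>0.$$
Every point at which $\mu$ is negative belongs to $\cB$.

Call $y^\pm$ the {\it children} of $y$. A point $\theta\ne\frac12$ has the parent $\theta^*=|2\theta-1|$, and
$$(Sf)(\theta)=\varepsilon(\theta)f(\theta^*)-f(\theta),\qquad\varepsilon(\theta)={\rm sign}(2\theta-1).$$
In particular,
\begin{equation}\label{plus}
\mu(y^+)=\varepsilon(y)h(y^*)-2h(y)+h(y^+).
\end{equation}
A child $\xi$ of $y\in\supp h$ is an {\it exit} of $y$ if $h$ vanishes at $\xi$ and at all its descendants. In that case $\mu(\xi^+)=\varepsilon(\xi)h(y)=-\mu(\xi^-)$. So we have:

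\smallskip
(a) {\it If $y$ has an exit $\xi$, then $|h(y)|=1$ and a child of $\xi$ lies in $\cB$.}
\smallskip

{\bf Step 1.} {\it The set $\supp h$ has no rational point.}

Let $v$ be the $2$-adic valuation. If $v(y)\ne0$, both children of $y$ have valuation $\min\{v(y),0\}-1$. If $v(y)=0$, one child has valuation zero and the other has positive valuation.

Suppose that $\supp h$ contains a rational $y$ with $v(y)\ne0$, and choose it with $\min\{v(y),0\}$ least. Both its children are exits. By (a), $\cB$ has two points of the same valuation, which is impossible.

So every rational $y\in\supp h$ has $v(y)=0$. Its child of positive valuation is an exit, and gives a point of $\cB$ of valuation $-1$. Hence there is at most one such $y$. Let $\xi$ be its child of valuation zero. Then $\mu(\xi)=4h(y)$ if $\xi=y$, and $\mu(\xi)=-2\varepsilon(\xi)h(y)$ otherwise. This is impossible, since $\mu$ vanishes at odd-rational points.

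\smallskip
{\bf Step 2.} {\it At least $\sum h$ points of $\cB$ lie in $(\frac12,1)$.}

Write $\psi(y)=y^-$. The irrational points of $(0,1)$ split into the disjoint sequences $y,\psi(y),\psi^2(y),\dots$ with $y>\frac12$. Since $g(\psi(\xi))=-h(\xi)-h(\psi(\xi))$, grouping each sequence into pairs gives
$$\sum h=-\sum_{y>1/2}\ \sum_{j\ge0}g(\psi^{2j+1}(y)).$$
For $\xi<\frac12$, the relation $\mu(\eta^+)=g(\eta)-g(\eta^+)$ telescopes to $g(\xi)=\mu(\xi^+)+\mu(\xi^{++})+\cdots$. The points $\xi^+,\xi^{++},\dots$ lie in $(\frac12,1)$, and they are distinct for distinct $\xi<\frac12$. As $\mu\ge-1$, the claim follows.

\smallskip
{\bf Step 3.} {\it We have ${}^\#\cB\ge\sum h+2$.}

No irrational point is its own descendant. Call $y\in\supp h$ a {\it leaf} if both its children are exits. Every point of $\supp h$ is a leaf or an ancestor of one. A leaf gives two points of $\cB$ by (a), and one of them is smaller than $\frac12$. If there are at least two leaves, the claim follows from Step 2.

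At a leaf $y$ we have $\mu(y^+)=\varepsilon(y)h(y^*)-2h(y)=-\mu(y^-)$. Since $\mu\ge-1$, this gives:

\smallskip
(b) {\it For a leaf $y$, $\varepsilon(y)h(y^*)h(y)\in\{1,2,3\}$. Unless this number is $2$, a child of $y$ lies in $\cB$.}
\smallskip

Suppose that there is just one leaf, and put $s={}^\#\supp h$. Then $s\ge2$ by (b). Every point of $\supp h$ has an exit, so $|h|=1$ on $\supp h$. We get $s+1$ points of $\cB$ from (a), and one from (b). Let $z$ be the point of $\supp h$ with no ancestor in $\supp h$. If $h(z)=-1$, then $\mu(z)=-1$. If $h(z)=1$, then $\mu(z^+)\le-1$ by (\ref{plus}). This gives one more point of $\cB$. All these points have different parents, so
\begin{equation}\label{one}
{}^\#\cB\ge s+3\ge\sum h+3.
\end{equation}

{\bf Step 4.} {\it We have $n\ge8$.}

Since $n=1+{}^\#\cB+\sum h$, we may assume that ${}^\#\cB\le5$. Then there are at most two leaves. If there is one, (\ref{one}) gives $s=2$ and ${}^\#\cB=5$. Then $\sum h=2$ and $n=8$.

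Suppose that there are two leaves. They account for four points of $\cB$. If the parent of a leaf had an exit, (a) and (b) would give two more. But at most one point of $\supp h$ has no exit, namely the branching point $z$ of the two leaves. So the leaves are $z^+$ and $z^-$. Then (b) shows that $|h(z)|=2$, since otherwise there would again be two more points. It also shows that $h(z^+)=-h(z^-)=h(z)/2$.

If $h(z)=2$, then (\ref{plus}) and $|h(z^*)|\le1$ give $\mu(z^+)\le-2$, which is impossible. If $h(z)=-2$, then $\sum h>0$ requires at least three further points in $\supp h$. Each of them has an exit, so ${}^\#\cB\ge7$. This contradiction completes Step 4.

Thus $r<n$ is possible only for $n\ge8$. In that case Step 3 gives $r-1\ge n-r+2$, that is, $r\ge[\frac n2]+2$.\hb

{\bf Remark 5.3.} Let $y<\frac12$ be irrational and $h=[y]+[y^+]$. Then $S^2h=\cA-\cB$, where $\cA$ has seven elements and $\cB$ has five distinct ones. These data satisfy Proposition 4.3, and also Proposition 4.5 with $\beta\equiv0$, for $n=8$ and $r=6$. We do not claim that they come from a hypersurface. They show that a proof of (\ref{Q}) for $n\ge8$ needs more than these two propositions.

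\end{document}
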